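\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{cond}{Condition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of empirical Bayes posterior concentration in sparse high-dimensional generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Priors centered at maximum likelihood estimators are convenient for sparse generalized linear models, or GLMs, but their theory has required control of those estimators in every candidate submodel. In this paper, we give a short, self-contained proof of Tang and Martin's theorem that the resulting posterior concentrates at the optimal Hellinger rate. The main step is a maximal inequality for the likelihood ratio, derived from Helly's theorem, which holds for every exponential family, link and design. With it, only the true submodel needs a local analysis. We also make explicit a mild regularity property of the GLM that the original statement leaves implicit, and show that the theorem is false if this property is simply omitted.
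\end{abstract}

\section{Introduction}
\label{S:intro}

Regression with a binary or count response is usually handled by a generalized linear model, or GLM, and in many applications this model has more coefficients, $p$, than observations, $n$. If only $s^\star$ coefficients are non-zero, then the benchmark estimation rate is $(n^{-1}s^\star\log p)^{1/2}$; see, e.g., \citet{abramovich2016}. Bayesian work on this problem is of two kinds. For priors that do not depend on the data, \citet{jeong2021} establish the benchmark rate and \citet{li2026} prove a Bernstein--von Mises theorem. The other kind follows \citet{martin2017} in centering the prior, within each submodel, at the maximum likelihood estimator. \citet{tang2024} developed this \emph{empirical prior} for GLMs, and their main concentration result, Theorem~1 there, says that the posterior attains the benchmark rate in Hellinger distance.

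The difficulty with an empirical prior is that expectation over the data cannot be exchanged with integration against the prior. The proofs known to us restore the exchange by dominating each random prior density with a fixed one, which requires locating the estimator and its information matrix in all submodels at once, including the misspecified ones. \citet{tang2024} use uniform likelihood estimates that extend those of \citet{narisetty2019}, a Laplace approximation, a separate theorem on the posterior dimension, and the general theory in \citet{martin2019}. For canonical links, \citet{lee2025} obtain the domination from Spokoiny's finite-sample likelihood theory.

Our aim is to remove this analysis. We bound the integral against each conditional prior by the supremum of the integrand, so that the prior drops out, and then bound the expected supremum directly. The closest earlier inequality is due to \citet{chardon2026}. Using hyperplane arrangements, they show that the maximized likelihood ratio in a $d$-dimensional logistic regression has mean at most $\sum_{k\le d}\binom nk$, whatever the design. We prove a counterpart for fractional powers of the likelihood ratio that covers all GLMs and has the Hellinger distance built in. Its proof borrows the sample compression argument of \citet{littlestone1986}, in the form based on Helly's theorem that \citet{calafiore2005} use for random convex programs. Section~\ref{S:background} describes the model and the posterior. Section~\ref{S:theory} states the theorem and compares its conditions with the original ones, and Section~\ref{S:discuss} concludes. The complete proof is in Appendices~\ref{A:prelim} and \ref{proof:rate}; the only substantial outside result it uses is Helly's theorem.

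\section{Setup and background}
\label{S:background}

\subsection{Problem setup}

Let $f_\eta(y)=\exp\{y\eta-b(\eta)\}$ be densities with respect to a measure $\nu$ on $\RR$, where $\eta$ ranges over an open interval on which $\ddot b>0$. The link $h$ is a bijection from the range of $\dot b$ onto $\RR$, with a continuous, non-vanishing derivative, and without loss of generality it is increasing. Write
\[ u=h^{-1},\qquad \xi=(h\circ\dot b)^{-1},\qquad w=\dot u\,\dot\xi=\ddot b(\xi)\,\dot\xi^2 \]
for the mean, the natural parameter and the Fisher weight, as functions of the linear predictor. For the canonical link, $\xi$ is the identity and $w=\ddot b$.

The design matrix $X$ is fixed, with rows $x_1^\top,\ldots,x_n^\top$. The responses $y_1,\ldots,y_n$ are independent, with likelihood $L_n(\theta)=\prod_i f_{\xi(x_i^\top\theta)}(y_i)$, $\theta\in\RR^p$, and $\ell_n=\log L_n$. The \emph{configuration} of $\theta$ is $S(\theta)=\{j:\theta_j\ne0\}$, and we identify $\Theta_S=\{\theta:S(\theta)\subseteq S\}$ with $\RR^{|S|}$. The information matrix at $\theta\in\Theta_S$ is
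\[ J_n(S,\theta)=X_S^\top\,\text{diag}\{w(x_i^\top\theta)\}\,X_S. \]
For the true vector $\theta^\star$, put $S^\star=S(\theta^\star)$, $s^\star=|S^\star|$, $t_i^\star=x_i^\top\theta^\star$ and $\eta_i^\star=\xi(t_i^\star)$. The likelihood ratio and the average squared Hellinger distance are
\[ R_n(\theta)=\frac{L_n(\theta)}{L_n(\theta^\star)}\quad\text{and}\quad H_n^2(\theta^\star,\theta)=\frac1n\sum_{i=1}^n\int\bigl(f_{\xi(x_i^\top\theta)}^{1/2}-f_{\eta_i^\star}^{1/2}\bigr)^2\,d\nu. \]

\subsection{Empirical prior and posterior}

The prior in \citet{tang2024} is the mixture $\Pi_n=\sum_{|S|\le s_n}\pi_n(S)\,\Pi_{n,S}$, where
\[ \pi_n(S)=\tbinom{p}{|S|}^{-1}p^{-\beta|S|}\quad\text{and}\quad \Pi_{n,S}=\nm_{|S|}\bigl(\hat\theta_S,\gamma J_n(S,\hat\theta_S)^{-1}\bigr)\ \text{ on }\Theta_S. \]
Here $\hat\theta_S$ maximizes $L_n$ over $\Theta_S$, and $\Pi_{n,\varnothing}$ is the point mass at zero. If the maximizer does not exist or the matrix is singular, then $\Pi_{n,S}$ may be any distribution on $\Theta_S$. We leave the weights $\pi_n$ unnormalized, since the constant cancels in the posterior
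\begin{equation}
\label{eq:post}
\Pi^n(d\theta)=\frac{R_n(\theta)^\alpha\,\Pi_n(d\theta)}{\int R_n^\alpha\,d\Pi_n}.
\end{equation}
The power $\alpha\in(0,1)$ is fixed, and it determines three constants used below:
\[ a=\alpha^{1/2},\qquad c_\alpha=a\min(a,1-a),\qquad C_\alpha=(1+a)/(1-a). \]

\section{Asymptotic properties}
\label{S:theory}

\subsection{Setup and conditions}

Write $m=n/\log p$. The four conditions below concern the dimension, the design, the prior and the GLM itself. Their constants do not depend on $n$ or $\theta^\star$.

\begin{cond}
\label{cond:dim}
$p\ge n$ and $m\to\infty$.
\end{cond}

\begin{cond}
\label{cond:design}
There are $K,\lambda>0$ and $\tau'\in(0,1]$ such that
\begin{itemize}
\item[(a)] $\max_{i,j}|x_{ij}|\le K$ and $s_n=O(m^{(1-\tau')/2})$;
\item[(b)] all eigenvalues of $n^{-1}J_n(S^\star,\theta^\star)$ are at least $\lambda$.
\end{itemize}
\end{cond}

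\begin{cond}
\label{cond:prior}
$\beta>1$ is fixed, and $0<\gamma\le p^G$ for some $G\ge0$.
\end{cond}

\begin{cond}
\label{cond:glm}
There is $A\ge1$ such that, for every $i$ and all $t,t'$ in the interval $I_i=[t_i^\star-1/\log m,\;t_i^\star+1/\log m]$,
\[ \dot\xi(t)\le A\,\dot\xi(t')\quad\text{and}\quad w(t)\le A\,\{w(t')+m^{-1}\}. \]
\end{cond}

Conditions~\ref{cond:dim}--\ref{cond:prior} follow from the assumptions of \citet{tang2024}. Condition~\ref{cond:dim} combines their first condition with the setting $p>n$ that they adopt in their Section~2.1. Their second condition consists of our Condition~\ref{cond:design}(a) and the requirement that, for some $\tau\in[0,\tau')$,
\begin{equation}
\label{eq:tm}
\text{the eigenvalues of $n^{-1}J_n(S,\theta_S^\dagger)$ lie in $[\lambda,K^2m^\tau]$ whenever $|S|\le s^\star+s_n$},
\end{equation}
where $\theta_S^\dagger$ minimizes the Kullback--Leibler divergence from the truth over $\Theta_S$. We keep only the lower bound, and only for $S=S^\star$. Their third condition requires $p^{\beta-\kappa}>s_n$ for a constant $\kappa>1$, which forces $\beta>1$. It also requires $\gamma=O(\Lambda_{2s_n}^2)$, where $\Lambda_{2s_n}$ is the largest of the above eigenvalues over $|S|\le2s_n$. Their theorem allows $s^\star=s_n$, so \eqref{eq:tm} gives $\gamma=O(n^2)$, and we may take $G=3$.

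Condition~\ref{cond:glm} is not on their list. Regularity of this kind enters their proof through their Lemma~1, a continuity property of $J_n$ that is carried over from logistic regression to all GLMs. Proposition~\ref{prop:example} below shows that it is not automatic, and that the theorem fails without some such hypothesis. Condition~\ref{cond:glm} holds for all large $n$ in the following cases.
\begin{itemize}
\item \emph{Any family and link}, if $\|X\theta^\star\|_\infty$ is bounded. Indeed, $\dot\xi$ and $w$ are positive and continuous.
\item \emph{Normal, logistic and Poisson regression}, for every $\theta^\star$. Here $\dot\xi=1$ and $|\dot w|\le w$. More generally, for a canonical link it suffices that $\ddot b(t)\le A\,\ddot b(t')$ for $|t-t'|\le1/2$, which is a standing assumption in \citet{lee2025}.
\item \emph{Probit regression}, for every $\theta^\star$. By Mills' ratio, $\dot\xi(t)\asymp1+|t|$ and $w(t)\asymp(1+|t|)e^{-t^2/2}$. So, for $t,t'\in I_i$, the ratio $\dot\xi(t)/\dot\xi(t')$ is bounded, the ratio $w(t)/w(t')$ is bounded if $|t|\le\log m$, and $w(t)\lesssim e^{-|t|}\le m^{-1}$ otherwise.
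\end{itemize}

Like \eqref{eq:tm}, Conditions~\ref{cond:design}(b) and \ref{cond:glm} involve $\theta^\star$, so uniformity refers to the vectors that satisfy them. Let $\T_n$ be the set of $\theta^\star$ with $s^\star\le s_n$ for which they hold with the given constants.

\subsection{Posterior concentration results}

The following is Theorem~1 of \citet{tang2024}, with an explicit constant and error bound.

\begin{thm}
\label{thm:rate}
Let $\eps_n^2(\theta^\star)=n^{-1}s^\star\log p$ and $M=\{(\beta+G+6)/c_\alpha\}^{1/2}$. Under Conditions~\ref{cond:dim}--\ref{cond:glm},
\[ \sup_{\theta^\star\in\T_n}\E_{\theta^\star}\Pi^n\bigl(\{\theta:H_n(\theta^\star,\theta)>M\eps_n(\theta^\star)\}\bigr)\to0,\quad n\to\infty. \]
For all large $n$, the expectation is at most $4/p$ for every non-zero $\theta^\star\in\T_n$.
\end{thm}

The proof bounds the numerator and the denominator of \eqref{eq:post} separately. For the numerator, Lemma~\ref{lem:max} gives
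\begin{equation}
\label{eq:key}
\E_{\theta^\star}\sup_{\theta\in\Theta_S}R_n(\theta)^\alpha\,e^{c_\alpha nH_n^2(\theta^\star,\theta)}\le(1+C_\alpha n)^{|S|}
\end{equation}
for every $S$, without any of the four conditions. Since $p\ge n$ and $\beta>1$, the prior factor $p^{-\beta|S|}$ absorbs the right-hand side. For the denominator we keep only the term $S=S^\star$. A loss of $p^{O(s^\star)}$ is harmless there, so a crude bound on the first derivative of $\ell_n$ replaces the Laplace approximation. Neither step needs $\ell_n$ to be concave, so non-canonical links require no separate treatment.

The next result plays no part in the proof. Its purpose is to justify the presence of Condition~\ref{cond:glm}.

\begin{prop}
\label{prop:example}
There is an exponential family and, for each large even $n$, a design with $p=2n$ and a vector $\theta^\star$ with $s^\star=1$, with the following property. For the canonical link, $s_n=\lfloor\log n\rfloor$ and $\gamma=1$, both Condition~\ref{cond:design} and \eqref{eq:tm} hold, with $\tau=0$, but
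\[ \E_{\theta^\star}\Pi^n\bigl(\{\theta:H_n(\theta^\star,\theta)>1/2\}\bigr)\to1\quad\text{for every $\alpha\in(0,1)$ and $\beta>1$}. \]
\end{prop}

\section{Conclusion}
\label{S:discuss}

Concentration of the empirical Bayes posterior rests on one inequality for the likelihood and a rough estimate in the true configuration. The proof never uses the form of $\Pi_{n,S}$ for $S\ne S^\star$, so these priors may depend on the data in any way. The cost of this generality is the factor $n$ in \eqref{eq:key}. Some dependence on $n$ is unavoidable for arbitrary designs, by the lower bounds in \citet{chardon2026}. We have not revisited the variable selection and Bernstein--von Mises results of \citet{tang2024}, which call for a finer comparison of marginal likelihoods.

\appendix

\section{Technical preliminaries}
\label{A:prelim}

\subsection{Likelihood-related properties}

Helly's theorem \citep[e.g.,][Ch.~1]{matousek2002} states that, if finitely many convex subsets of $\RR^d$ have empty intersection, then so do some $d+1$ or fewer of them. We use it to show that only $d$ factors of a product have to pay for a maximization over $\RR^d$.

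\begin{lem}
\label{lem:helly}
Let $y_1,\ldots,y_n$ be independent and write $g_i(\theta)=g_i(\theta,y_i)$, where each $g_i$ is positive and continuous on $\RR^d\times\RR$. Suppose that the sets $\{\theta:g_i(\theta)\ge v\}$ are convex, that $\E g_i(\theta)\le1$ for each $\theta$, and that $\E\sup_\theta g_i(\theta)\le C$. Then
\[ \E\sup_{\theta\in\RR^d}\prod_{i=1}^ng_i(\theta)\le\sum_{k=0}^d\binom nkC^k\le(1+Cn)^d. \]
\end{lem}

\begin{proof}
For $v\in(0,\infty)^n$ and $T\subseteq[n]=\{1,\ldots,n\}$, define the closed convex set
\[ F_T=\{\theta:g_i(\theta)\ge v_i\text{ for all }i\in T\}. \]
When $F_T\ne\varnothing$, let $\theta_T$ be its unique point of smallest norm. It depends only on $(y_i,v_i)_{i\in T}$.\footnote{The dependence is measurable. The smallest norm is a lower semicontinuous function of these variables, so the graph of $\theta_T$ is a Borel set.} The product $\prod_ig_i(\theta)$ is the volume of $\{v:\theta\in F_{[n]}\}$, so
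\begin{equation}
\label{eq:volume}
\sup_\theta\prod_{i=1}^ng_i(\theta)\le\int1\{F_{[n]}\ne\varnothing\}\,dv.
\end{equation}

If $F_{[n]}\ne\varnothing$, then $\theta_{[n]}=\theta_T$ for some $T$ with $|T|\le d$. To see this, take $T=\varnothing$ if $\theta_{[n]}=0$. Otherwise, the sets $F_{\{1\}},\ldots,F_{\{n\}}$ and the open ball $\{\theta:\|\theta\|<\|\theta_{[n]}\|\}$ have empty intersection. By Helly's theorem, so do some $d+1$ or fewer of them, and the ball must be among these because $F_{[n]}\ne\varnothing$. The others give a set $F_T$, with $|T|\le d$, that contains $\theta_{[n]}$ and misses the ball, so $\theta_T=\theta_{[n]}$. Consequently,
\[ 1\{F_{[n]}\ne\varnothing\}\le\sum_{|T|\le d}1\{F_T\ne\varnothing\}\prod_{j\notin T}1\{v_j\le g_j(\theta_T)\}. \]

Insert this in \eqref{eq:volume}, take expectations, and consider the term for $T$. With $(y_i,v_i)_{i\in T}$ held fixed, $\theta_T$ is a constant, so integrating out $v_j$ and $y_j$ gives a factor of at most 1 for each $j\notin T$. The remaining indicator vanishes unless $v_i\le\sup_\theta g_i(\theta)$ for all $i\in T$. The term is therefore at most $C^{|T|}$, and summing over $T$ proves the claim.
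\end{proof}

As is usual for fractional likelihoods \citep[e.g.,][]{walker2001,zhang2006,bhattacharya2019}, we reach the Hellinger distance through a R\'enyi divergence. Define
\[ \Delta(\eta,\eta')=-\log\int f_\eta^af_{\eta'}^{1-a}\,d\nu=a\,b(\eta)+(1-a)\,b(\eta')-b\bigl(a\eta+(1-a)\eta'\bigr) \]
and $D_n(\theta)=a\sum_i\Delta(\xi(x_i^\top\theta),\eta_i^\star)$. The function $\psi(z)=1-\int f_\eta^zf_{\eta'}^{1-z}\,d\nu$ is concave on $[0,1]$ and vanishes at both ends, so $\Delta(\eta,\eta')\ge\psi(a)\ge2\min(a,1-a)\,\psi(1/2)$. Since $2\psi(1/2)$ is the squared Hellinger distance,
\begin{equation}
\label{eq:renyi}
D_n(\theta)\ge c_\alpha\,nH_n^2(\theta^\star,\theta).
\end{equation}

\begin{lem}
\label{lem:max}
For every design, every $\theta^\star\in\RR^p$ and every configuration $S$,
\[ \E_{\theta^\star}\sup_{\theta\in\Theta_S}R_n(\theta)^\alpha e^{D_n(\theta)}\le(1+C_\alpha n)^{|S|}. \]
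\end{lem}

\begin{proof}
Let $\rho_i(\eta)=f_\eta(y_i)/f_{\eta_i^\star}(y_i)$, which has mean 1, and put
\[ g_i(\theta)=\rho_i\bigl(a\,\xi(x_i^\top\theta)+(1-a)\,\eta_i^\star\bigr)^a,\quad\theta\in\Theta_S. \]
The identity $\rho_i(a\eta+(1-a)\eta_i^\star)=\rho_i(\eta)^ae^{\Delta(\eta,\eta_i^\star)}$ and $a^2=\alpha$ give $\prod_ig_i=R_n^\alpha e^{D_n}$. So it is enough to check the hypotheses of Lemma~\ref{lem:helly}. Since $\log\rho_i$ is concave and $\xi$ is monotone, the inequality $g_i(\theta)\ge v$ says that $x_i^\top\theta$ lies in an interval, and this defines a convex set. Jensen's inequality gives $\E_{\theta^\star}g_i(\theta)\le1$.

The last hypothesis is the classical Chernoff argument. Fix $z>1$. For each $\eta>\eta_i^\star$, the event $\{\rho_i(\eta)>z\}$ says that $y_i$ exceeds a threshold, and it has probability at most $1/z$. These events are nested, so their union also has probability at most $1/z$. The same holds for $\eta<\eta_i^\star$. Hence $\prob_{\theta^\star}\{\sup_\eta\rho_i(\eta)>z\}\le2/z$, and
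\[ \E_{\theta^\star}\sup_\theta g_i(\theta)\le1+\int_1^\infty2z^{-1/a}\,dz=C_\alpha.\qedhere \]
\end{proof}

\subsection{Marginal likelihood}

From here on, inequalities are asserted for all $n$ beyond a threshold that does not depend on $\theta^\star\in\T_n$.

\begin{lem}
\label{lem:marginal}
Under Conditions~\ref{cond:dim}--\ref{cond:glm}, for every non-zero $\theta^\star\in\T_n$,
\[ \int R_n^\alpha\,d\Pi_{n,S^\star}\ge p^{-(G+4)s^\star},\quad\text{with $\prob_{\theta^\star}$-probability at least $1-2/p$}. \]
\end{lem}

\begin{proof}
We work in $\Theta_{S^\star}$, with the norm $\|v\|_\star^2=\sum_iw(t_i^\star)(x_i^\top v)^2$. Set
\[ c=\alpha(1-a)/(4A^3),\qquad r^2=4c^{-1}s^\star\log p,\qquad B=\{\theta:\|\theta-\theta^\star\|_\star\le2r\}, \]
and note that $1\le r\le p$. By Condition~\ref{cond:design},
\begin{equation}
\label{eq:leverage}
(x_i^\top v)^2\le K^2s^\star\|v\|^2\le K^2s^\star(\lambda n)^{-1}\|v\|_\star^2.
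\end{equation}
For $\theta\in B$ this gives $(x_i^\top\theta-t_i^\star)^2=O(s_n^2/m)=O(m^{-\tau'})$, so $x_i^\top\theta\in I_i$. Let $\underline w_i$ and $\overline w_i$ be the minimum and maximum of $w$ on $I_i$. Then $\overline w_i\le A(\underline w_i+m^{-1})$ by Condition~\ref{cond:glm}, while $m^{-1}\sum_i(x_i^\top v)^2=o(1)\|v\|_\star^2$ by \eqref{eq:leverage}. Therefore
\begin{equation}
\label{eq:weights}
(2A)^{-1}\|v\|_\star^2\le\sum_i\underline w_i(x_i^\top v)^2\le\sum_i\overline w_i(x_i^\top v)^2\le2A\|v\|_\star^2.
\end{equation}

Let $\zeta_i=\{y_i-u(t_i^\star)\}/\ddot b(\eta_i^\star)^{1/2}$ be the standardized residuals, so that $\E_{\theta^\star}\|\zeta\|^2=n\le p$. By Lemma~\ref{lem:max} and Markov's inequality, with probability at least $1-2/p$,
\begin{equation}
\label{eq:event}
\sup_{\Theta_{S^\star}}R_n^\alpha e^{D_n}\le p^{3s^\star}\quad\text{and}\quad\|\zeta\|\le p.
\end{equation}
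The rest of the argument is deterministic, on this event.

\emph{The estimator is close to $\theta^\star$.} Since $\ddot b(\xi)=w/\dot\xi^2$, strong convexity and Condition~\ref{cond:glm} give, for $t\in I_i$,
\[ \Delta(\xi(t),\eta_i^\star)\ge\frac{a(1-a)}2\,\{\xi(t)-\eta_i^\star\}^2\min_{\xi(I_i)}\ddot b\ge\frac{a(1-a)}{2A^2}\,\underline w_i\,(t-t_i^\star)^2. \]
So $D_n(\theta)\ge c\|\theta-\theta^\star\|_\star^2$ on $B$, by \eqref{eq:weights}. Also, $D_n$ is non-decreasing along rays from $\theta^\star$, because $\partial_\eta\Delta(\eta,\eta')=a\{\dot b(\eta)-\dot b(a\eta+(1-a)\eta')\}$ has the sign of $\eta-\eta'$. Thus $\|\theta-\theta^\star\|_\star\ge r$ implies $D_n(\theta)\ge4s^\star\log p$ and, by \eqref{eq:event}, $R_n(\theta)<1=R_n(\theta^\star)$. It follows that a maximizer $\hat\theta=\hat\theta_{S^\star}$ exists, and that any maximizer satisfies $\|\hat\theta-\theta^\star\|_\star<r$.

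\emph{The likelihood is large near the estimator.} For $\theta\in B$ and $t_i=x_i^\top\theta$, we have $v^\top\dot\ell_n(\theta)=\sum_i\{y_i-u(t_i)\}\,\dot\xi(t_i)\,x_i^\top v$. The mean value theorem for $u$ and Condition~\ref{cond:glm} give
\[ |y_i-u(t_i)|\,\dot\xi(t_i)\le A\,w(t_i^\star)^{1/2}|\zeta_i|+A\,\overline w_i\,|t_i-t_i^\star|. \]
By Cauchy--Schwarz, \eqref{eq:weights} and \eqref{eq:event},
\[ |v^\top\dot\ell_n(\theta)|\le(A\|\zeta\|+4A^2r)\,\|v\|_\star\le p^2\|v\|_\star. \]
The ball $\hat B=\{\theta:\|\theta-\hat\theta\|_\star\le p^{-2}\}$ lies in $B$, so $R_n\ge e^{-1}R_n(\hat\theta)\ge e^{-1}$ on $\hat B$.

\emph{The prior gives $\hat B$ enough mass.} A draw from $\Pi_{n,S^\star}$ is $\theta=\hat\theta+\gamma^{1/2}J_n(S^\star,\hat\theta)^{-1/2}Z$, with $Z$ a standard normal vector. By \eqref{eq:weights}, the matrix is non-singular and $\|\theta-\hat\theta\|_\star^2\le2A\gamma\|Z\|^2$. Since $\gamma\le p^G$, we have $\theta\in\hat B$ whenever $\max_j|Z_j|\le p^{-G-3}$. Hence
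\[ \int R_n^\alpha\,d\Pi_{n,S^\star}\ge e^{-1}\,(p^{-G-3}/3)^{s^\star}\ge p^{-(G+4)s^\star}.\qedhere \]
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:rate}}
\label{proof:rate}

Let $q_n=(1+C_\alpha n)\,p^{-\beta}$, which tends to zero because $p\ge n$ and $\beta>1$. By Lemma~\ref{lem:max},
\[ U_n=\sum_{|S|\le s_n}\pi_n(S)\sup_{\Theta_S}R_n^\alpha e^{D_n}\quad\text{satisfies}\quad\E_{\theta^\star}U_n\le\sum_{s\ge0}q_n^s\le2. \]
Write $\mathcal A_n=\{\theta:H_n(\theta^\star,\theta)>M\eps_n(\theta^\star)\}$, and first suppose that $s^\star\ge1$. Each $\Pi_{n,S}$ is a probability measure on $\Theta_S$, so \eqref{eq:renyi} and the choice of $M$ give
\[ \int_{\mathcal A_n}R_n^\alpha\,d\Pi_n\le p^{-(\beta+G+6)s^\star}\,U_n. \]
Since $\pi_n(S^\star)\ge p^{-(\beta+1)s^\star}$, Lemma~\ref{lem:marginal} shows that the denominator of \eqref{eq:post} is at least $p^{-(\beta+G+5)s^\star}$, except on an event of probability at most $2/p$. Therefore
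\[ \E_{\theta^\star}\Pi^n(\mathcal A_n)\le2/p+p^{-s^\star}\,\E_{\theta^\star}U_n\le4/p. \]
If $\theta^\star=0$, then the empty configuration contributes 1 to the denominator and nothing to the integral over $\mathcal A_n$. In that case $\E_{\theta^\star}\Pi^n(\mathcal A_n)\le\sum_{s\ge1}q_n^s\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

We construct a family whose variance is 1 at the true parameter but extremely small at the estimator. The empirical prior is then far too diffuse in every configuration that contains $S^\star$.

\emph{The family.} Let $y$ take the values $1,4,9,\ldots$, with probabilities proportional to $\exp(y\eta-e^y)$, $\eta\in\RR$. Let $\varphi(\eta)$ be the probability of the value $n^2$, and let
\[ o_k(\eta)=\exp\{(k^2-n^2)\eta-e^{k^2}+e^{n^2}\} \]
be the odds of $k^2$ against $n^2$. Put $\sigma=(e^{(n+1)^2}-e^{n^2})/(2n+1)$, so that $o_{n+1}(\eta)=e^{(2n+1)(\eta-\sigma)}$ and $ne^{n^2}/\sigma\to0$. For $0\le\eta\le\sigma$ we have $o_k\le\exp\{-(2n-1)\eta+e^{n^2}\}$ if $k<n$, and $o_k/o_{n+1}\le\exp(-e^{k^2}/2)$ if $k\ge n+2$. Also, $o_{n-1}\ge e^{-(2n-1)\eta}$. So, for $j=0,1,2$ and uniformly in $z\in[1/4,1]$,
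\begin{align*}
\sum_{k<n}|k^2-n^2|^j\,o_k(z\sigma)&=e^{-2n\sigma\{z+o(1)\}},\\
\sum_{k>n}|k^2-n^2|^j\,o_k(z\sigma)&=\{1+o(1)\}\,(2n+1)^j\,e^{-(2n+1)\sigma(1-z)}.
\end{align*}
The case $j=1$ shows that $\dot b(\hat\eta)=n^2$ for some $\hat\eta\in[\sigma/4,3\sigma/4]$. The case $j=2$ shows that $\ddot b(\hat\eta)\le e^{-\sigma}$. The case $j=0$ shows that $\varphi\ge1/3$ on $[\sigma/4,\sigma]$ and $\varphi(\sigma)\to1/2$.

Every other value of $y$ is at distance at least $2n-1$ from $n^2$, so the variance satisfies $\ddot b\ge(2n-1)^2\varphi(1-\varphi)$. Hence $\ddot b(\sigma)>1$, and there is $\eta^\star\in(\hat\eta,\sigma)$ with $\ddot b(\eta^\star)=1$. The same inequality gives $1-\varphi(\eta^\star)\le3(2n-1)^{-2}$. Finally, $\varphi\le\min(1/o_{n-1},1/o_{n+1})$ implies
\begin{equation}
\label{eq:tails}
\varphi(\eta)\le e^{\eta-n}\ \text{ for }\eta\le0,\qquad\varphi(\eta)\le e^{\sigma-\eta}\ \text{ for }\eta\ge\sigma.
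\end{equation}

\emph{The design.} Let the first column of $X$ consist of ones, and let the other $2n-1$ columns have the form $(v,-v)$, with $v\in\{-1,1\}^{n/2}$. Hoeffding's inequality for random signs shows that they can be chosen with all pairwise inner products at most $n^{2/3}$ in absolute value. Then the eigenvalues of $n^{-1}X_S^\top X_S$ lie in $[1/2,2]$ for $|S|\le2s_n$.

Take $\theta^\star=(\eta^\star,0,\ldots,0)$. If $1\in S$, then $\theta_S^\dagger=\theta^\star$ and all the Fisher weights equal 1. If $1\notin S$, then $\theta_S^\dagger=0$, because each column of $X_S$ sums to zero, and all the weights equal $\ddot b(0)$. So Condition~\ref{cond:design} and \eqref{eq:tm} hold with $\tau=0$, $\tau'=1/2$ and suitable $K$ and $\lambda$.

\emph{The posterior.} With probability $\varphi(\eta^\star)^n\to1$, every $y_i$ equals $n^2$. On this event we may take the likelihood to be $\prod_i\varphi(x_i^\top\theta)$, which is at most $\varphi(x_1^\top\theta)$. If $1\in S$, then $\hat\theta_S=(\hat\eta,0,\ldots,0)$, so under $\Pi_{n,S}$ the variable $x_1^\top\theta$ is normal with variance at least $e^\sigma/(2n)$. By \eqref{eq:tails},
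\[ \int\prod_i\varphi(x_i^\top\theta)^\alpha\,\Pi_{n,S}(d\theta)\le(2n)^{1/2}e^{-\sigma/2}(\sigma+2/\alpha)\le e^{-\sigma/4}. \]
The weights $\pi_n$ sum to at most 2, and the empty configuration alone contributes $\varphi(0)^{n\alpha}\ge\exp(-ne^{n^2})=e^{-o(\sigma)}$ to the normalizing constant. So the posterior probability that $\theta_1=0$ tends to 1.

When $\theta_1=0$, at least half of the values $x_i^\top\theta$ are non-positive. By \eqref{eq:tails}, this gives
\[ H_n^2(\theta^\star,\theta)\ge\tfrac12\{\varphi(\eta^\star)^{1/2}-e^{-n/2}\}^2\to\tfrac12, \]
so $H_n(\theta^\star,\theta)>1/2$ for all large $n$. \qed

\begin{thebibliography}{99}

\bibitem[Abramovich and Grinshtein(2016)]{abramovich2016}
Abramovich, F. and Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. \emph{IEEE Transactions on Information Theory} \textbf{62} 3721--3730.

\bibitem[Bhattacharya et~al.(2019)]{bhattacharya2019}
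Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. \emph{The Annals of Statistics} \textbf{47} 39--66.

\bibitem[Calafiore and Campi(2005)]{calafiore2005}
Calafiore, G. and Campi, M.~C. (2005). Uncertain convex programs: randomized solutions and confidence levels. \emph{Mathematical Programming} \textbf{102} 25--46.

\bibitem[Chardon et~al.(2026)]{chardon2026}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. {\tt arXiv:2608.02507}.

\bibitem[Jeong and Ghosal(2021)]{jeong2021}
Jeong, S. and Ghosal, S. (2021). Posterior contraction in sparse generalized linear models. \emph{Biometrika} \textbf{108} 367--379.

\bibitem[Lee et~al.(2025)]{lee2025}
Lee, J., Chae, M. and Martin, R. (2025). Advances in Bayesian model selection consistency for high-dimensional generalized linear models. \emph{The Annals of Statistics} \textbf{53}; {\tt arXiv:2408.04359}.

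\bibitem[Li and Lu(2026)]{li2026}
Li, H. and Lu, X. (2026). Bernstein--von Mises theorem for sparse generalized linear models. {\tt arXiv:2605.27137}.

\bibitem[Littlestone and Warmuth(1986)]{littlestone1986}
Littlestone, N. and Warmuth, M.~K. (1986). Relating data compression and learnability. Technical report, University of California, Santa Cruz.

\bibitem[Martin et~al.(2017)]{martin2017}
Martin, R., Mess, R. and Walker, S.~G. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. \emph{Bernoulli} \textbf{23} 1822--1847.

\bibitem[Martin and Walker(2019)]{martin2019}
Martin, R. and Walker, S.~G. (2019). Data-driven priors and their posterior concentration rates. \emph{Electronic Journal of Statistics} \textbf{13} 3049--3081.

\bibitem[Matou\v{s}ek(2002)]{matousek2002}
Matou\v{s}ek, J. (2002). \emph{Lectures on Discrete Geometry}. Springer, New York.

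\bibitem[Narisetty et~al.(2019)]{narisetty2019}
Narisetty, N.~N., Shen, J. and He, X. (2019). Skinny Gibbs: a consistent and scalable Gibbs sampler for model selection. \emph{Journal of the American Statistical Association} \textbf{114} 1205--1217.

\bibitem[Tang and Martin(2024)]{tang2024}
Tang, Y. and Martin, R. (2024). Empirical Bayes inference in sparse high-dimensional generalized linear models. \emph{Electronic Journal of Statistics} \textbf{18}, doi:10.1214/24-EJS2274; {\tt arXiv:2303.07854}.

\bibitem[Walker and Hjort(2001)]{walker2001}
Walker, S. and Hjort, N.~L. (2001). On Bayesian consistency. \emph{Journal of the Royal Statistical Society, Series B} \textbf{63} 811--821.

\bibitem[Zhang(2006)]{zhang2006}
Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{The Annals of Statistics} \textbf{34} 2180--2210.

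\end{thebibliography}

\end{document}
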